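\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{note}[definition]{Note}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aq}{{\mathcal A}_q}
\newcommand{\I}{{\mathcal I}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Mat}{{\rm Mat}_2}
\newcommand{\End}{{\rm End}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Tridiagonal pairs and the structure of the $q$-tetrahedron algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\K$ be an algebraically closed field, and suppose that $0\neq q\in\K$ is not a root of unity. Every $q$-geometric tridiagonal pair over $\K$ gives an irreducible module for the $q$-tetrahedron algebra $\boxtimes_q$. We determine all the relations that hold on these modules. Let $\Aq$ be the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$ and let $F$ be the free group of rank two.\\
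{\bf Theorem} The following hold.
\begin{enumerate}
\item[{\rm (i)}] Multiplication gives a vector space isomorphism $\Aq\otimes\Aq\otimes\K F\to\boxtimes_q$.
\item[{\rm (ii)}] Each nonzero element of $\boxtimes_q$ is nonzero on the module of some $q$-geometric tridiagonal pair.
\end{enumerate}
In particular, no relation between the generators $x_{02},x_{13}$ holds on all the finite dimensional modules, although their classical counterparts satisfy the Dolan--Grady relations. We use the theorem to solve several problems posed by Ito and Terwilliger when they introduced $\boxtimes_q$. The algebra is a domain with center $\K$, it has no Hopf algebra structure, and its automorphism group is $(\Z_2*\Z_4)\times\{\pm1\}$.\\ \\
{\bf AMS classification code:} Primary: 17B37; Secondary: 15A21, 16S34, 16W20\\ \\
{\bf Keywords:} tridiagonal pair, $q$-inverting pair, $q$-tetrahedron algebra, free group algebra, residually finite dimensional algebra
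\end{abstract}

\section{Tridiagonal pairs}

Throughout, $\K$ is an algebraically closed field of any characteristic, and $q\in\K$ is nonzero and not a root of unity. Algebras are associative with $1$, and tensor products are over $\K$.

\begin{definition}\rm \cite[Definition 1.1]{ITT}
Let $V$ be a nonzero finite dimensional vector space over $\K$. Two diagonalizable maps $A,A^*\in\End(V)$ form a {\it tridiagonal pair} if the following hold.
\begin{enumerate}
\item[(i)] The eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ so that $A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$.
\item[(ii)] The eigenspaces of $A^*$ can be listed as $V^*_0,\ldots,V^*_{d^*}$ so that $AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$.
\item[(iii)] The only subspaces invariant under both $A$ and $A^*$ are $0$ and $V$.
\end{enumerate}
A space whose subscript is out of range is understood to be zero.
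\end{definition}

One always has $d=d^*$ \cite[Lemma 4.5]{ITT}. The subspaces
\[
(V^*_0+\cdots+V^*_i)\cap(V_i+\cdots+V_d)\qquad(0\le i\le d)
\]
give a direct sum decomposition of $V$, called a {\it split decomposition} \cite[Theorem 4.6]{ITT}. Either list of eigenspaces may be reversed, so there are four split decompositions. The pair is {\it $q$-geometric} if the lists can be chosen so that $A$ acts on $V_i$ as $q^{2i-d}$ and $A^*$ acts on $V^*_i$ as $q^{d-2i}$.

Tridiagonal pairs come from the theory of $P$- and $Q$-polynomial association schemes. Over an algebraically closed field they were classified by Ito, Nomura and Terwilliger \cite{INT}; see also \cite{ITaug}. Our subject is the set of algebraic relations that hold between a $q$-geometric pair and its split decompositions.

\section{The $q$-tetrahedron algebra}

Put $\xi=q-q^{-1}$ and $[3]=q^2+1+q^{-2}$. For elements $x,y$ of an algebra write
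\[
[x,y]_q=\frac{qxy-q^{-1}yx}{\xi},\qquad
S(x,y)=x^3y-[3]x^2yx+[3]xyx^2-yx^3 .
\]

\begin{definition}\label{def:qtet}\rm \cite[Definition 6.1]{qtet}
The {\it $q$-tetrahedron algebra} $\boxtimes_q$ has one generator $x_{ij}$ for each $i,j\in\Z_4$ with $j-i\in\{1,2\}$. Its defining relations are
\begin{enumerate}
\item[(i)] $x_{i,i+2}\,x_{i+2,i}=1$ for $i\in\Z_4$;
\item[(ii)] $[x_{hi},x_{ij}]_q=1$ whenever $(i-h,j-i)\in\{(1,1),(1,2),(2,1)\}$;
\item[(iii)] $S(x_{i,i+1},x_{i+2,i+3})=0$ for $i\in\Z_4$.
\end{enumerate}
\end{definition}

\begin{note}\rm
The convention of \cite{FN} is obtained by replacing $q$ with $q^{-1}$.
\end{note}

The relations show that there are automorphisms $\rho,\sigma$, an antiautomorphism $\tau$, and a homomorphism $\varepsilon:\boxtimes_q\to\K$ given by
\[
\rho(x_{ij})=x_{i+1,j+1},\quad \sigma(x_{ij})=-x_{ij},\quad
\tau(x_{ij})=x_{3-j,3-i},\quad \varepsilon(x_{ij})=1 .
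\]
We will use the following results of Ito and Terwilliger.

\begin{lemma}\label{lem:type}{\rm \cite[Theorem 12.3]{qtet}}
Let $V$ be a finite dimensional irreducible $\boxtimes_q$-module. There are an integer $d\ge0$ and a sign $s=\pm1$, called the {\rm type} of $V$, such that every $x_{ij}$ is diagonalizable on $V$ with eigenvalues $sq^{d-2n}$ $(0\le n\le d)$.
\end{lemma}

\begin{definition}\rm
We call a $\boxtimes_q$-module {\it geometric} if it is finite dimensional, irreducible, and of type $1$.
\end{definition}

\begin{lemma}\label{lem:IT}{\rm \cite[Theorems 3.5, 3.6, 4.5]{qinv}}
\begin{enumerate}
\item[{\rm (i)}] On a geometric module $x_{01},x_{23}$ act as a $q$-geometric tridiagonal pair. Every $q$-geometric tridiagonal pair arises in this way from a unique geometric module structure.
\item[{\rm (ii)}] A geometric module has no nonzero proper subspace invariant under both $x_{02}$ and $x_{13}$.
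\end{enumerate}
\end{lemma}

In part (i), the eigenspaces of the other six generators form the four split decompositions \cite[Theorem 16.4]{qtet}. The pairs of maps by which $x_{02},x_{13}$ act on geometric modules are characterized in \cite{qinv}, where they are called {\it $q$-inverting pairs}.

\section{Motivation and earlier work}

The algebra $\boxtimes_q$ is modelled on the tetrahedron Lie algebra $\boxtimes$, which in characteristic $0$ is the three-point $\mathfrak{sl}_2$ loop algebra \cite{HT}. In $\boxtimes$, all three pairs of opposite edges of the tetrahedron satisfy the Dolan--Grady relations. Definition \ref{def:qtet}(iii) gives a $q$-analogue of these relations for only two of the pairs, and imposes nothing on $x_{02},x_{13}$. This raises a basic question. Is Definition \ref{def:qtet} complete, or do the tridiagonal pairs obey further relations?

A good deal is known about the modules. Funk-Neubauer \cite{FN} found when a $q$-mixed tridiagonal pair has the form $x_{01},\,x_{30}+cx_{23}$. Pairs of $q$-Racah type are connected with $\boxtimes_q$ in \cite{IRT,TerRacah}. Miki \cite{Miki} related the finite dimensional $\boxtimes_q$-modules to those of the quantum loop algebra $U_q(L(\mathfrak{sl}_2))$ and to its $L$-operators. As for the algebra itself, Miki showed that $U_q(L(\mathfrak{sl}_2))$ embeds in $\boxtimes_q$. Terwilliger \cite{Tersq} showed that the four generators $x_{i,i+1}$ generate a subalgebra that factors, as a vector space, into two copies of the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. Neither of these subalgebras contains both $x_{02}$ and $x_{13}$.

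In \cite[Section 19]{qtet}, Ito and Terwilliger asked for a basis of $\boxtimes_q$ (Problem 19.1), its Hopf algebra structures (Problem 19.2), its automorphism group (Problem 19.3), and its center. We will show that Definition \ref{def:qtet} is complete, and this will lead to answers to all four questions.

\section{The main theorems}

\begin{definition}\label{def:mu}\rm
Let $\Aq$ be the algebra with generators $W_0,W_1$ and relations $S(W_0,W_1)=S(W_1,W_0)=0$. Let $F$ be the free group on two symbols $K,L$, and let $\K F$ be its group algebra. Put $\Omega=\Aq\otimes\Aq\otimes\K F$ and define a linear map $\mu:\Omega\to\boxtimes_q$ by
\[
\mu(f\otimes f'\otimes g)=f(x_{12},x_{30})\,f'(x_{01},x_{23})\,g(x_{02},x_{13}).
\]
\end{definition}

\begin{theorem}\label{thm:main}
With reference to Definition \ref{def:mu} the following hold.
\begin{enumerate}
\item[{\rm (i)}] The map $\mu$ is bijective.
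\item[{\rm (ii)}] Each nonzero element of $\boxtimes_q$ acts as a nonzero map on some geometric module.
\end{enumerate}
\end{theorem}

Part (i) turns any basis of $\Aq$, such as Damiani's PBW basis \cite{Dam}, into a basis of $\boxtimes_q$. It is close in spirit to the results of \cite{Miki,Tersq} quoted above, and it comes out of our proof of (ii) at no extra cost. The substance of the theorem is part (ii): an identity that holds for all $q$-geometric tridiagonal pairs and their split decompositions must follow from Definition \ref{def:qtet}. The following special case says that the third pair of Dolan--Grady relations has no $q$-analogue.

\begin{corollary}\label{cor:free}
No nonzero element of $\K F$ vanishes on every $q$-inverting pair.
\end{corollary}

\begin{theorem}\label{thm:structure}
Identify $F$ with the group generated by $x_{02},x_{13}$.
\begin{enumerate}
\item[{\rm (i)}] The algebra $\boxtimes_q$ is a domain. Its units are the nonzero scalar multiples of the elements of $F$.
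\item[{\rm (ii)}] The center of $\boxtimes_q$ is $\K$.
\item[{\rm (iii)}] The algebra $\boxtimes_q$ has no bialgebra structure, and hence no Hopf algebra structure.
\item[{\rm (iv)}] The automorphism group of the $\K$-algebra $\boxtimes_q$ is generated by $\rho$, $\sigma$, and conjugation by $x_{02}$. It is isomorphic to $(\Z_2*\Z_4)\times\{\pm1\}$, where $*$ is the free product and $\{\pm1\}\subseteq\K^\times$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Problem 19.4 of \cite{qtet} asks for all the two-sided ideals of $\boxtimes_q$. We do not solve that problem. Theorem \ref{thm:main}(ii) shows that the maximal ideals of finite codimension intersect in zero.
\end{remark}

\section{An outline of the proof of Theorem \ref{thm:main}}

In Section 6 we show that $\mu$ is onto. In Section 7 we construct a homomorphism $\delta$ from $\boxtimes_q$ to the $2\times2$ matrices over $\boxtimes_q$, depending on two parameters. In Section 8 we show that the entries of $\delta$ preserve the ideal $\I$ of elements that vanish on all geometric modules. Thus $\delta$ produces new identities from a given one.

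The central step is Corollary \ref{cor:free}, which takes up Sections 9--11. From an identity in $x_{02}^{\pm1},x_{13}^{\pm1}$ we obtain a matrix valued rational function whose expansion at $0$ vanishes. Its expansion at $\infty$ gives an identity without inverses. We then show that a minimal identity without inverses is a scalar multiple of a power of $[x_{02},x_{13}]_q$. This is impossible, since $\varepsilon$ sends that element to $1$. In Section 12 we reduce an arbitrary element of $\I$ to an identity in $x_{02}^{\pm1},x_{13}^{\pm1}$. Theorem \ref{thm:structure} is deduced in Sections 13--15.

Two of our arguments are adapted from other settings. Section 9 uses a twisted form of the Magnus expansion of a free group \cite{Mag}. The induction in Section 10 follows Tarasov's method for tensor products of Yangian modules, as presented in \cite[Section 3.3]{Mol}. The appearance of a free subalgebra may be compared with Makar-Limanov's theorem on the skew field of the Weyl algebra \cite{ML}.

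\section{The elements $K,L$ and a filtration}

For $i\in\Z_4$ write $x_i=x_{i,i+1}$. We also use $K,L$ to denote $x_{02},x_{13}$. Observe that $\rho$ sends $x_i\mapsto x_{i+1}$, $K\mapsto L$, $L\mapsto K^{-1}$, and that $\tau$ interchanges $K$ and $L$. Define
\[
(\beta_0,\beta_1,\beta_2,\beta_3)=(-1,1,1,-1),
\]
so that $\beta_{i+2}=-\beta_i$.

\begin{lemma}\label{lem:pres}
The algebra $\boxtimes_q$ is presented by invertible generators $K,L$, generators $x_i$ $(i\in\Z_4)$, and the relations
\begin{gather}
[x_i,x_{i+1}]_q=1,\qquad S(x_i,x_{i+2})=0,\label{eq:xx}\\
L(x_i-L^{\beta_i})L^{-1}=q^{2\beta_{i+1}}(x_i-L^{\beta_i}),\label{eq:Lx}\\
K(x_i-K^{\beta_{i+1}})K^{-1}=q^{-2\beta_i}(x_i-K^{\beta_{i+1}}).\label{eq:Kx}
\end{gather}
\end{lemma}

\begin{pf}
Let $y$ be invertible and put $z=x-y^{-1}$. Then $[x,y]_q=1$ is equivalent to $yzy^{-1}=q^2z$, and $[y,x]_q=1$ is equivalent to $yzy^{-1}=q^{-2}z$. Apply this to the eight relations in Definition \ref{def:qtet}(ii) that involve $K^{\pm1}$ or $L^{\pm1}$.
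\end{pf}

\begin{definition}\label{def:filt}\rm
For $n\ge0$ let $\U_n\subseteq\boxtimes_q$ be the span of the products of generators in which at most $n$ factors are among $x_0,x_1,x_2,x_3$. Put $\U_{-1}=0$. Grade $\Aq$ by the bidegree in $W_0,W_1$, and grade $\K F$ by the bidegree in $K,L$. Let $\Omega_n\subseteq\Omega$ be the span of the $f\otimes f'\otimes g$ for which $f,f'$ are homogeneous with total degrees summing to $n$.
\end{definition}

\begin{lemma}\label{lem:span}
With reference to Definition \ref{def:filt}, $\U_n=\mu(\Omega_n)+\U_{n-1}$ for $n\ge0$. In particular $\mu$ is onto.
\end{lemma}

\begin{pf}
By Lemma \ref{lem:pres}, $x_i$ commutes with each of $x_{i\pm1},K^{\pm1},L^{\pm1}$ up to a power of $q$ and a term in $\U_0$. So modulo $\U_{n-1}$ we may move the factors $x_1,x_3$ of a product to the left and the factors $K^{\pm1},L^{\pm1}$ to the right.
\end{pf}

\section{The homomorphism $\delta$}

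Let $u,v$ be commuting indeterminates. Put $t=uv$ and
\[
\Lambda_0=\K[u,v,(1-t)^{-1}],\qquad \Lambda=\Lambda_0[u^{-1},v^{-1}].
\]
Call a pair $(u,v)\in\K^2$ {\it admissible} if $uv\notin\{0,1\}$. We view $\Lambda$ as the ring of regular functions on the set of admissible pairs. For $n\in\Z$ define
\[
\alpha_n=\frac{q^{-n}-tq^n}{1-t},\qquad \nu_n=\frac{q^n-q^{-n}}{1-t}.
\]
Let $E_{12},E_{21}$ be the off-diagonal $2\times2$ matrix units, and define
\begin{gather*}
\kappa=\begin{pmatrix}q&0\\0&q^{-1}\end{pmatrix},\qquad
M(z)=\begin{pmatrix}\alpha_1z&\nu_1u\\-\nu_1vz^2&\alpha_{-1}z\end{pmatrix},\\
N_0=\xi uE_{12},\quad N_1=-\xi v^{-1}E_{12},\quad
N_2=\xi vE_{21},\quad N_3=-\xi u^{-1}E_{21}.
\end{gather*}
Note that
\begin{equation}\label{eq:kN}
\kappa N_i\kappa^{-1}=q^{2\beta_{i+1}}N_i\qquad(i\in\Z_4).
\end{equation}
We first recall the two dimensional evaluation modules; see \cite{IRT}.

\begin{lemma}\label{lem:two}
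For each admissible pair, $\K^2$ is an irreducible $\boxtimes_q$-module on which $K$, $L$, $x_i$ act as $M(1)$, $\kappa$, $X_i=\kappa^{\beta_i}+N_i$ respectively.
\end{lemma}

\begin{pf}
The column vectors $\ell_0=(u,1)$, $\ell_1=(1,0)$, $\ell_2=(1,v)$, $\ell_3=(0,1)$ are pairwise independent. One checks that the matrix assigned to $x_{ij}$ multiplies $\ell_i$ by $q$ and $\ell_j$ by $q^{-1}$. In a basis beginning with $\ell_i$, the matrices for $x_{hi},x_{ij}$ are upper triangular with diagonals $(q^{-1},q)$ and $(q,q^{-1})$. Any two such matrices satisfy Definition \ref{def:qtet}(ii).

In an eigenbasis for $X_i$, each entry of $S(X_i,X_{i+2})$ has a factor $(\theta-\theta')(\theta-q^2\theta')(\theta-q^{-2}\theta')$ with $\theta,\theta'\in\{q,q^{-1}\}$. This factor is zero, so Definition \ref{def:qtet}(iii) holds. The module is irreducible because $K,L$ have no common eigenvector.
\end{pf}

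With $C={\rm diag}(z,1)$ we have $M(z)=C^{-1}M(1)zC$. Using the eigenvectors $\ell_0,\ell_2$ of $M(1)$ we obtain
\begin{equation}\label{eq:Mn}
M(z)^n=\begin{pmatrix}\alpha_nz^n&\nu_nuz^{n-1}\\-\nu_nvz^{n+1}&\alpha_{-n}z^n\end{pmatrix}\qquad(n\in\Z).
\end{equation}

The next lemma describes how to tensor an arbitrary module with the module of Lemma \ref{lem:two}. For $L$ and the $x_i$ the formulas come from the coproduct of $U_q(L(\mathfrak{sl}_2))$; compare \cite{Miki}. What matters to us is that $\delta(K)$ is a polynomial in $K$.

\begin{lemma}\label{lem:delta}
There is an algebra homomorphism $\delta:\boxtimes_q\to\Mat(\Lambda)\otimes\boxtimes_q$ such that
\[
\delta(K)=M(K),\qquad \delta(L)=\kappa\otimes L,\qquad
\delta(x_i)=N_i\otimes1+\kappa^{\beta_i}\otimes x_i .
\]
\end{lemma}

\begin{pf}
The elements $\delta(K),\delta(L)$ are invertible. We check the relations of Lemma \ref{lem:pres}. By (\ref{eq:kN}) we have $[N_i,\kappa^{\beta_{i+1}}]_q=0$ and $[\kappa^{\beta_i},N_{i+1}]_q=0$. Hence
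\[
[\delta(x_i),\delta(x_{i+1})]_q=\bigl([N_i,N_{i+1}]_q+\kappa^{\beta_i+\beta_{i+1}}\bigr)\otimes1=[X_i,X_{i+1}]_q\otimes1=1 .
\]
By (\ref{eq:kN}) and the usual computation of the coproduct of a $q$-Serre element \cite[Lemma 4.10]{Jan},
\[
S(\delta(x_i),\delta(x_{i+2}))=S(N_i,N_{i+2})\otimes1+\kappa^{2\beta_i}\otimes S(x_i,x_{i+2}).
\]
This is zero since $N_i^2=0$. So (\ref{eq:xx}) holds. Relation (\ref{eq:Lx}) follows from (\ref{eq:kN}) and
\[
\delta(x_i)-\delta(L)^{\beta_i}=N_i\otimes1+\kappa^{\beta_i}\otimes(x_i-L^{\beta_i}).
\]
To check (\ref{eq:Kx}), put $C={\rm diag}(K,1)$, $\gamma=\beta_{i+1}$, and $y=x_i-K^\gamma$. Conjugation by $C$ sends
\[
\delta(K)\mapsto M(1)\otimes K,\qquad N_i\otimes1\mapsto N_i\otimes K^\gamma,\qquad
\kappa^{\beta_i}\otimes y\mapsto q^{-\beta_i}(1\otimes y),
\]
and it fixes $\kappa^{\beta_i}\otimes K^\gamma$. Therefore
\[
C\bigl(\delta(x_i)-\delta(K)^\gamma\bigr)C^{-1}=(X_i-M(1)^\gamma)\otimes K^\gamma+q^{-\beta_i}(1\otimes y).
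\]
Relation (\ref{eq:Kx}) holds on $\K^2$ and in $\boxtimes_q$, so conjugation by $M(1)\otimes K$ multiplies both terms on the right by $q^{-2\beta_i}$, as required.
\end{pf}

\section{The ideals $\I$ and $J$}

\begin{definition}\label{def:I}\rm
Let $\I\subseteq\boxtimes_q$ be the intersection of the annihilators of the geometric modules. Let $J\subseteq\K F$ be the preimage of $\I$ under the homomorphism $\K F\to\boxtimes_q$.
\end{definition}

For a $\boxtimes_q$-module $V$ and an admissible pair $(u,v)$, let $V_{u,v}$ denote the space $\K^2\otimes V$ with $\boxtimes_q$ acting through $\delta$. We regard $\delta(r)$ as a $2\times2$ matrix with entries in $\Lambda\otimes\boxtimes_q$.

\begin{lemma}\label{lem:generic}
If $V$ is geometric, then $V_{u,v}$ is geometric for a Zariski dense set of admissible pairs.
\end{lemma}

\begin{pf}
The maps $\delta(x_0)$, $v\delta(x_1)$, $\delta(x_2)$, $u\delta(x_3)$ on $\K^2\otimes V$ depend polynomially on $u,v$. At $u=v=0$ they become
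\[
\kappa^{-1}\otimes x_0,\qquad -\xi E_{12}\otimes1,\qquad \kappa\otimes x_2,\qquad -\xi E_{21}\otimes1 .
\]
By Lemma \ref{lem:IT}(i) and Burnside's theorem, $x_0,x_2$ generate $\End(V)$. So the displayed maps generate $\End(\K^2\otimes V)$. Choose words in them that form a basis of this algebra. The same words form a basis for all $(u,v)$ in a nonempty Zariski open set, and for admissible pairs in this set $V_{u,v}$ is irreducible. Its type is $1$ because the eigenvalues of $\kappa\otimes L$ are powers of $q$.
\end{pf}

\begin{lemma}\label{lem:stable}
With reference to Definition \ref{def:I}, the ideal $\I$ is invariant under $\rho$ and $\tau$. For $r\in\I$ the entries of $\delta(r)$ lie in $\Lambda\otimes\I$.
\end{lemma}

\begin{pf}
A geometric module remains geometric if we twist it by $\rho$, or pass to its dual by means of $\tau$. This gives the first assertion. Now let $r\in\I$ and let $V$ be geometric. By Lemma \ref{lem:generic}, the image in $\Lambda\otimes\End(V)$ of each entry of $\delta(r)$ vanishes on a dense set, and so is zero. Since $V$ is arbitrary, the entries lie in $\Lambda\otimes\I$.
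\end{pf}

The formulas for the images of $K,L$ also define $\rho$, $\tau$, $\delta$ on $\K F$, and we keep the same names for these maps. By (\ref{eq:Mn}), $\delta$ sends $\K F$ into $\Mat(\Lambda_0)\otimes\K F$. By Lemma \ref{lem:stable},
\begin{equation}\label{eq:Jstable}
\rho(J)=\tau(J)=J,\qquad \delta(J)\subseteq\Mat(\Lambda_0)\otimes J .
\end{equation}
In (\ref{eq:Jstable}) we may specialize $u,v$ to any scalars with $uv\neq1$.

\begin{lemma}\label{lem:graded}
The ideal $J$ is spanned by elements that are homogeneous for the bidegree.
\end{lemma}

\begin{pf}
At $u=v=0$, the $(2,2)$-entry of $\delta$ multiplies an element of bidegree $(m,n)$ by $q^{m-n}$. Conjugating this map by $\rho$ gives the map that multiplies by $q^{-m-n}$. Both maps preserve $J$, and the two scalars determine $(m,n)$.
\end{pf}

\begin{definition}\label{def:Kn}\rm
For $n\in\Z$ define $K_n=q^{-2n}L^nKL^{-n}\in\K F$. By a {\it reduced word} we mean a product
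\begin{equation}\label{eq:word}
w=K_{n_1}^{a_1}K_{n_2}^{a_2}\cdots K_{n_l}^{a_l}\qquad(l\ge0)
\end{equation}
in which the $a_i$ are nonzero integers and consecutive $n_i$ are distinct. We call $(n_1,\ldots,n_l)$ the {\it index sequence} of $w$.
\end{definition}

The reduced words form a basis for the part of $\K F$ with $L$-degree $0$. In particular the $K_n$ generate a free algebra. Conjugating $M(K)$ by $\kappa^n\otimes L^n$ we find
\begin{equation}\label{eq:dKn}
\delta(K_n)=M(K_n)\qquad(n\in\Z).
\end{equation}

\section{How to remove the inverses}

\begin{lemma}\label{lem:magnus}
With reference to Definition \ref{def:Kn}, let $r=\sum_wc_ww$ be a nonzero linear combination of reduced words that lies in $J$. Then $J$ contains a nonzero element that is a linear combination of products
\begin{equation}\label{eq:pos}
K_{n_1}^{b_1}\cdots K_{n_l}^{b_l}\qquad(b_1,\ldots,b_l\ge0),
\end{equation}
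where $(n_1,\ldots,n_l)$ ranges over the index sequences of the $w$ with $c_w\neq0$.
\end{lemma}

\begin{pf}
By Lemma \ref{lem:graded} we may assume that $r$ has bidegree $(m,0)$. Let $\lambda$ be an indeterminate. For integers $i\ge j$ put
\[
p_{i,j}(z,\lambda)=\prod_{s=j}^{i-1}(z+q^{2s}\lambda),\qquad p_{j,i}=p_{i,j}^{-1}.
\]
For $w$ as in (\ref{eq:word}) put $h_i=a_{i+1}+\cdots+a_l$ for $0\le i\le l$. Thus $h_l=0$ and $h_{i-1}\neq h_i$. Consider the expression
\[
R(\lambda)=\sum_wc_w\,p_{h_0,h_1}(K_{n_1},\lambda)\,p_{h_1,h_2}(K_{n_2},\lambda)\cdots p_{h_{l-1},h_l}(K_{n_l},\lambda).
\]
Expanding the inverse factors in powers of $\lambda$ gives a series $R^0\in\K F[[\lambda]]$. Expanding them in powers of $\lambda^{-1}$ gives a series $R^\infty\in\K F((\lambda^{-1}))$, whose coefficients are linear combinations of the products (\ref{eq:pos}).

First we show that the coefficients of $R^0$ lie in $J$. Specialize $u=\xi^{-1}$ and $v=0$. By (\ref{eq:dKn}), $\delta$ now sends $K_n$ to $\kappa^{-1}\otimes K_n+E_{12}\otimes1$. Iterating $N$ times we get a homomorphism $\delta^N:\K F\to\Mat(\K)^{\otimes N}\otimes\K F$ that maps $J$ into $\Mat(\K)^{\otimes N}\otimes J$. It sends $K_n$ to $G\otimes K_n+e\otimes1$, where
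\[
G=(\kappa^{-1})^{\otimes N},\qquad e=\sum_{j=1}^Ne_j,\qquad
e_j=(\kappa^{-1})^{\otimes(j-1)}\otimes E_{12}\otimes1^{\otimes(N-j)}.
\]
We have $e_j^2=0$, and $e_ie_j=q^2e_je_i$ for $i<j$. So $e^{N+1}=0$ and
\[
e^N=e_1\cdots e_N\prod_{j=1}^N\frac{1-q^{-2j}}{1-q^{-2}}\neq0 .
\]
Put $Y=G^{-1}e$. Then $YG=q^2GY$, $Y^{N+1}=0$, and $1,Y,\ldots,Y^N$ are linearly independent. Suppressing the tensor signs, we have $\delta^N(K_n)=G(K_n+Y)$. It follows that for all integers $a,i,j$,
\[
\delta^N(K_n^a)=G^ap_{a,0}(K_n,Y),\qquad p_{i,j}(K_n,Y)\,G^a=G^a\,p_{i+a,j+a}(K_n,Y).
\]
Moving the powers of $G$ to the left gives $\delta^N(r)=G^mR^0(Y)$. Hence the coefficients of $1,\lambda,\ldots,\lambda^N$ in $R^0$ lie in $J$. Since $N$ is arbitrary, so do all the coefficients.

Next we show that the coefficients of $R^\infty$ lie in $J$. Let $V$ be a geometric module. Since $V$ is finite dimensional, $R(\lambda)$ defines an element of $\End(V)\otimes\K(\lambda)$. Its Taylor series at $0$ is the image of $R^0$, which is zero. So this rational function is zero, and so is its expansion at $\infty$. Thus every coefficient of $R^\infty$ vanishes on $V$.

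It remains to show that $R^\infty\neq0$. Among the index sequences occurring in $r$, choose one of greatest length, say $(n_1,\ldots,n_l)$. Let $b_1,\ldots,b_l\ge1$. By the choice of $l$, only the words $w$ with this index sequence can contribute to the coefficient of
\begin{equation}\label{eq:mono}
K_{n_1}^{b_1}\cdots K_{n_l}^{b_l}\,\lambda^{m-b_1-\cdots-b_l}
\end{equation}
in $R^\infty$. Let $\pi_{i,j}(z)$ be the Taylor series of $p_{i,j}(z,1)$ at $z=0$ with its constant term removed. The coefficient of (\ref{eq:mono}) equals the coefficient of $z_1^{b_1}\cdots z_l^{b_l}$ in
\begin{equation}\label{eq:pi}
\sum_wc_w\,\pi_{h_0,h_1}(z_1)\cdots\pi_{h_{l-1},h_l}(z_l),
\end{equation}
where the sum is over the words with the chosen index sequence.

For fixed $j$, the rational functions $p_{i,j}(z,1)$ $(i\in\Z)$ have distinct degrees, so they are linearly independent. Since $p_{j,j}=1$, the series $\pi_{i,j}$ $(i\neq j)$ are linearly independent. Suppose that (\ref{eq:pi}) is zero. Since $h_l=0$, independence in the variable $z_l$ shows that the terms with a given value of $h_{l-1}$ sum to zero. Repeating this with $z_{l-1},\ldots,z_1$, we find that the terms with given values of $h_{l-1},\ldots,h_0$ sum to zero. These values determine $w$, so every $c_w$ in (\ref{eq:pi}) is zero. This is a contradiction.
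\end{pf}

Let $\K\langle K,L\rangle$ denote the subalgebra of $\K F$ generated by $K,L$, without their inverses.

\begin{lemma}\label{lem:positive}
If $J\neq0$ then $J\cap\K\langle K,L\rangle\neq0$.
\end{lemma}

\begin{pf}
Take a nonzero homogeneous element of $J$, and multiply it by a power of $L$ so that its $L$-degree is $0$. By Lemma \ref{lem:magnus}, $J$ contains a nonzero polynomial in $K,L,L^{-1}$. Applying $\tau$ and Lemma \ref{lem:graded}, we find in $J$ a nonzero homogeneous polynomial $r$ in $K,K^{-1},L$. Let $n$ be its $L$-degree. Each index sequence occurring in $rL^{-n}$ satisfies $0\le n_1<\cdots<n_l\le n$. For such a sequence, the product (\ref{eq:pos}) multiplied on the right by $L^n$ lies in $\K\langle K,L\rangle$. Now apply Lemma \ref{lem:magnus} to $rL^{-n}$ and multiply the result by $L^n$.
\end{pf}

\section{Some linear algebra}

In this section we set $u=1$ and $v=t$. Let $z_0,z_1,\ldots$ be commuting indeterminates, and put
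\[
H(z,z')=\frac{M(z)-M(z')}{z-z'}=\begin{pmatrix}\alpha_1&0\\-t\nu_1(z+z')&\alpha_{-1}\end{pmatrix}.
\]

\begin{definition}\label{def:T}\rm
For $k\ge0$ let $T_k$ be the $\K$-linear map on $\K[z_0,\ldots,z_k]$ given by
\[
T_k(z_0^{i_0}\cdots z_k^{i_k})=M(z_0)^{i_0}H(z_0,z_1)M(z_1)^{i_1}\cdots H(z_{k-1},z_k)M(z_k)^{i_k}.
\]
Its values are $2\times2$ matrices over $\K[t,(1-t)^{-1}][z_0,\ldots,z_k]$.
\end{definition}

\begin{lemma}\label{lem:T}
With reference to Definition \ref{def:T}, if $f\in\K[z_0,\ldots,z_k]$ and $T_k(f)_{12}=0$, then $f$ is constant.
\end{lemma}

\begin{pf}
We use induction on $k$. The case $k=0$ holds because $T_0(z_0^n)_{12}=\nu_nz_0^{n-1}$ and $\nu_n\neq0$ for $n\ge1$. Let $k\ge1$. For $g\in\K[z_0,\ldots,z_{k-1}]$ we have $T_k(gz_k^n)=T_{k-1}(g)H(z_{k-1},z_k)M(z_k)^n$. Using (\ref{eq:Mn}) and the identity $\alpha_{-1}\alpha_{-n}-t\nu_1\nu_n=\alpha_{-n-1}$ we obtain
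\begin{equation}\label{eq:rec}
\begin{split}
T_k(gz_k^n)_{12}={}&T_{k-1}(g)_{11}\,\alpha_1\nu_nz_k^{n-1}\\
&+T_{k-1}(g)_{12}\bigl(\alpha_{-n-1}z_k^n-t\nu_1\nu_nz_{k-1}z_k^{n-1}\bigr).
\end{split}
\end{equation}
Assume $f\neq0$, and write $f=\sum_{n=0}^sf_nz_k^n$ with $f_n\in\K[z_0,\ldots,z_{k-1}]$ and $f_s\neq0$. By (\ref{eq:rec}), the coefficient of $z_k^s$ in $T_k(f)_{12}$ is $\alpha_{-s-1}T_{k-1}(f_s)_{12}$. So $T_{k-1}(f_s)_{12}=0$, and by induction $f_s$ is a nonzero constant $c$.

Suppose $s\ge1$. Since $H$ is lower triangular, $T_{k-1}(1)_{11}=\alpha_1^{k-1}$. The coefficient of $z_k^{s-1}$ in $T_k(f)_{12}$ therefore gives
\[
c\,\alpha_1^k\nu_s+\alpha_{-s}\,T_{k-1}(f_{s-1})_{12}=0 .
\]
Since $q^{2s}\neq1$ we may set $t=q^{2s}$. Then $\alpha_{-s}=0$, while $\nu_s\neq0$, and $\alpha_1\neq0$ because $q^{2s+2}\neq1$. This is a contradiction. Hence $s=0$ and $f=c$.
\end{pf}

\section{The ideal $J$ is zero}

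Put $Z=[K,L]_q\in\K F$.

\begin{lemma}\label{lem:Z}
Let $0\neq r\in\K\langle K,L\rangle$ have bidegree $(m,n)$ with $n\le m$, and assume $\delta(r)_{12}=0$. Then $r$ is a scalar multiple of $Z^m$.
\end{lemma}

\begin{pf}
Set $u=1$ and $v=t$. The element $r'=rL^{-n}$ is a homogeneous polynomial of degree $m$ in $K_0,\ldots,K_n$. Since $\delta(L)$ is diagonal, $\delta(r')_{12}=0$. We rewrite $r'$ in the free generators $K=K_0$ and $d_j=K_j-K$ $(1\le j\le n)$. Define the {\it order} of a monomial in these generators to be its total degree in the $d_j$. By (\ref{eq:dKn}),
\begin{equation}\label{eq:dd}
\delta(d_j)=M(K+d_j)-M(K)=\begin{pmatrix}\alpha_1d_j&0\\-t\nu_1(Kd_j+d_jK+d_j^2)&\alpha_{-1}d_j\end{pmatrix}.
\end{equation}
So $\delta$ does not decrease the order.

Let $k$ be the least order of a monomial occurring in $r'$, and let $d_{j_1},\ldots,d_{j_k}$ be the successive factors $d_j$ of one such monomial. Make the identification
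\[
K^{i_0}d_{j_1}K^{i_1}\cdots d_{j_k}K^{i_k}\ \longleftrightarrow\ z_0^{i_0}z_1^{i_1}\cdots z_k^{i_k}.
\]
The terms of $r'$ of this form give a nonzero polynomial $f$, homogeneous of degree $m-k$. By (\ref{eq:dd}) and the minimality of $k$, the terms of $\delta(r')$ of this form give $T_k(f)$. Hence $T_k(f)_{12}=0$, and $k=m$ by Lemma \ref{lem:T}. Thus $r'$ is a polynomial in the $d_j$ alone.

We have $K_{i+1}-K_i=-\xi q^{-2i-1}L^iZL^{-i-1}$. It follows that $r$ is a linear combination of products $L^{b_0}ZL^{b_1}\cdots ZL^{b_m}$ with $b_i\in\Z$. Now identify
\[
L^{b_0}KL^{b_1}\cdots KL^{b_m}\ \longleftrightarrow\ y_0^{b_0}y_1^{b_1}\cdots y_m^{b_m},
\]
where the $y_i$ are commuting indeterminates. Then $r$ becomes a polynomial of degree $n$, and $Z^m$ becomes
\[
Q=\xi^{-m}\prod_{i=1}^m(qy_i-q^{-1}y_{i-1}).
\]
We have shown that $Q$ divides $r$ in the ring of Laurent polynomials. No $y_i$ divides $Q$, so $Q$ divides $r$ in the polynomial ring. Since $Q$ has degree $m\ge n$, the quotient is a constant.
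\end{pf}

\begin{theorem}\label{thm:J}
With reference to Definition \ref{def:I} we have $J=0$.
\end{theorem}

\begin{pf}
Suppose $J\neq0$. By Lemmas \ref{lem:graded} and \ref{lem:positive} there is a nonzero homogeneous $r\in J\cap\K\langle K,L\rangle$. Choose $r$ so that its bidegree $(m,n)$ has $m+n$ minimal. Replacing $r$ by $\tau(r)$ if necessary, we may assume $n\le m$.

The $(i,j)$-entry of $M(K)$ has $K$-degree $1+i-j$, so $\delta(r)_{12}$ has bidegree $(m-1,n)$. By (\ref{eq:Jstable}) it lies in $\Lambda_0\otimes(J\cap\K\langle K,L\rangle)$. Hence it is zero, by minimality. By Lemma \ref{lem:Z} we now have $Z^m\in J$. But $\varepsilon$ defines a one dimensional geometric module on which $Z$ acts as $1$. This is a contradiction.
\end{pf}

Theorem \ref{thm:J} is a restatement of Corollary \ref{cor:free}.

\section{The proof of Theorem \ref{thm:main}}

We need one fact about $\Aq$. It expresses the injectivity of the embedding of $\Aq$ in the $q$-shuffle algebra. Let $\chi$ be the automorphism of $\Aq$ that sends $W_0\mapsto q^2W_0$ and $W_1\mapsto q^{-2}W_1$.

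\begin{lemma}\label{lem:rosso}{\rm (\cite[Theorem 15]{Ros}; see also \cite{TerCat})}
There are linear maps $\partial_0,\partial_1$ on $\Aq$ such that $\partial_i(W_i)=1$, $\partial_i(W_{1-i})=0$, and
\[
\partial_0(fg)=\partial_0(f)g+\chi(f)\partial_0(g),\qquad
\partial_1(fg)=\partial_1(f)g+\chi^{-1}(f)\partial_1(g).
\]
The intersection of their kernels is $\K$.
\end{lemma}

\begin{definition}\label{def:D}\rm
Expand the elements of $\Lambda$ as Laurent series in $u,v$, using $(1-t)^{-1}=\sum_{j\ge0}t^j$. For $r\in\boxtimes_q$ let $D_0r$ be the coefficient of $u^0v^{-1}$ in $\delta(r)_{12}$, and let $D_1r$ be the coefficient of $u^{-1}v^0$ in $\delta(r)_{21}$.
\end{definition}

By Lemma \ref{lem:stable}, the linear maps $D_0,D_1$ preserve $\I$.

\begin{lemma}\label{lem:lower}
With reference to Definitions \ref{def:filt} and \ref{def:D}, let $n\ge1$, $0\neq\omega\in\Omega_n$, and $r\in\mu(\omega)+\U_{n-1}$. Then there is a nonzero $\omega'\in\Omega_{n-1}$ such that $\mu(\omega')+\U_{n-2}$ contains one of
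\[
D_0r,\qquad D_1r,\qquad D_0\rho(r),\qquad D_1\rho(r).
\]
\end{lemma}

\begin{pf}
Consider a product of generators with exactly $k$ factors $x_i$. Its image under $\delta$ is a sum of $2^k$ terms, obtained by replacing each factor $x_i$ with either $\kappa^{\beta_i}\otimes x_i$ or $N_i\otimes1$. In the second case we say that the factor is {\it deleted}. A term with $j$ deletions has coefficients in $\U_{k-j}$. A negative power of $v$ (resp.\ $u$) can arise only by deleting an $x_1$ (resp.\ $x_3$). Hence $D_0,D_1$ map $\U_k$ into $\U_{k-1}$. Moreover, to compute $D_0$ (resp.\ $D_1$) modulo $\U_{k-2}$ we delete one $x_1$ (resp.\ $x_3$) and nothing else, and we replace each $\delta(K^{\pm1})$ by its constant term $\kappa^{\mp1}\otimes K^{\pm1}$.

For a word $w$ in $x_1,x_3$, let $|w|$ be the number of letters $x_1$ minus the number of letters $x_3$. The deletion from $w=w'x_1w''$ contributes the factor
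\[
(\kappa^{|w'|}N_1\kappa^{|w''|})_{12}=-\xi v^{-1}q^{1-|w|}q^{2|w'|},
\]
and the deletion from $w=w'x_3w''$ contributes the factor
\[
(\kappa^{|w'|}N_3\kappa^{|w''|})_{21}=-\xi u^{-1}q^{1+|w|}q^{-2|w'|}.
\]
Therefore, if $f\otimes f'\otimes g\in\Omega_n$ with $f,f',g$ homogeneous, then for $i=0,1$,
\[
D_i\,\mu(f\otimes f'\otimes g)\equiv c_i\,\mu(\partial_if\otimes f'\otimes g)\pmod{\U_{n-2}},
\]
where the nonzero scalar $c_i$ depends only on the bidegrees of $f,f',g$. The map $\partial_i\otimes1\otimes1$ sends distinct homogeneous components of $\Omega$ into distinct components. So by Lemma \ref{lem:rosso}, one of $D_0r,D_1r$ has the required form unless $\omega\in1\otimes\Aq\otimes\K F$.

In the remaining case write $\omega=\sum_j1\otimes f_j\otimes g_j$, and put $\widetilde\omega=\sum_jf_j\otimes1\otimes\rho(g_j)$. Then $\rho(r)\in\mu(\widetilde\omega)+\U_{n-1}$. Since $n\ge1$ we have $\widetilde\omega\notin1\otimes\Aq\otimes\K F$, so the previous case applies to $\rho(r)$.
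\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
We claim that for $n\ge0$ and $0\neq\omega\in\Omega_n$, the set $\mu(\omega)+\U_{n-1}$ does not meet $\I$. For $n=0$ this is Theorem \ref{thm:J}. The maps $D_0,D_1,\rho$ preserve $\I$, so the claim follows by induction from Lemma \ref{lem:lower}.

Now take any nonzero $\omega\in\Omega$. Applying the claim to its component of highest degree, we find $\mu(\omega)\notin\I$. In particular $\mu$ is injective. By Lemma \ref{lem:span}, $\mu$ is also onto. Hence $\mu$ is bijective and $\I=0$.
\end{pf}

\section{The units and the center}

From now on we identify $\K F$ with $\U_0$. By Theorem \ref{thm:main}(i) and Lemma \ref{lem:span}, $\mu$ induces a bijection $\Omega_n\to\U_n/\U_{n-1}$ for each $n$.

We recall two elementary facts about a group $\Gamma$ that has a total order invariant under left and right multiplication. A $\Gamma$-graded algebra is a domain if products of nonzero homogeneous elements are nonzero. Also, the units of $\K\Gamma$ are the nonzero scalar multiples of group elements. Both facts follow by looking at extreme terms. Free groups have such an order, and so do finite direct products of free groups.

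\begin{lemma}\label{lem:Adomain}
If a $\K$-algebra $B$ is a domain, then so is $\Aq\otimes B$.
\end{lemma}

\begin{pf}
Let $\partial_0,\partial_1$ act on the first factor, and grade $\Aq\otimes B$ by the bidegree in $\Aq$. Let $f,g$ be nonzero and homogeneous. We show $fg\neq0$ by induction on the sum of their total degrees. If this sum is $0$ then $f,g\in B$. Otherwise, by Lemma \ref{lem:rosso}, some $\partial\in\{\partial_0,\partial_1\}$ does not kill both $f$ and $g$. Let $a,b$ be maximal such that $\partial^af\neq0$ and $\partial^bg\neq0$. By the $q$-Leibniz rule, $\partial^{a+b}(fg)$ equals $(\partial^af)(\partial^bg)$ times a power of $q$ and a nonzero $q$-binomial coefficient. This is nonzero by induction.
\end{pf}

\begin{lemma}\label{lem:units}
The algebras $\boxtimes_q$ and $\boxtimes_q\otimes\boxtimes_q$ are domains. Their units are the elements $cg$ and $c\,g\otimes h$ respectively, where $c\in\K^\times$ and $g,h\in F$.
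\end{lemma}

\begin{pf}
Identify the associated graded algebra $\bigoplus_n\U_n/\U_{n-1}$ with $\Omega$, and grade $\Omega$ by the group $\Z^2\times\Z^2\times F$. By Lemma \ref{lem:pres}, the product of two homogeneous elements is a power of $q$ times their product in the ordinary tensor product algebra $\Aq\otimes\Aq\otimes\K F$. By Lemma \ref{lem:Adomain}, this product is nonzero when both elements are nonzero. So the associated graded algebra is a domain. It follows that $\boxtimes_q$ is a domain in which filtration degrees add. Hence every unit is a unit of $\U_0=\K F$, and has the stated form.

For $\boxtimes_q\otimes\boxtimes_q$ use the tensor product filtration. The same argument applies, with $\Aq^{\otimes4}$ in place of $\Aq^{\otimes2}$ and $F\times F$ in place of $F$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:structure}(i),(ii)]
Part (i) is contained in Lemma \ref{lem:units}. For (ii), let $r$ be central and let $V$ be geometric. By Lemma \ref{lem:generic} and Schur's lemma, $r$ acts as a scalar on $V_{u,v}$ for a dense set of pairs $(u,v)$. So $\delta(r)_{12}$ and $\delta(r)_{21}$ vanish on $V$. By Theorem \ref{thm:main}(ii) they are zero, and thus $D_0r=D_1r=0$. The same holds for the central element $\rho(r)$. By Lemma \ref{lem:lower} and Theorem \ref{thm:main}(i), this forces $r\in\U_0=\K F$. Every nonidentity element of $F$ has infinitely many conjugates, so $r\in\K$.
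\end{pf}

\section{$\boxtimes_q$ is not a bialgebra}

Let $V$ be a finite dimensional $\boxtimes_q$-module on which $L$ is diagonalizable. Then the map $X\mapsto LXL^{-1}$ on $\End(V)$ is diagonalizable. For $j\in\Z$ let $K^{(j)}$ be the component of $K$ for the eigenvalue $q^{2j}$. For geometric modules the following lemma is part of \cite[Theorem 14.2]{qtet}.

\begin{lemma}\label{lem:hess}
With the above notation, $K^{(j)}=0$ for $j\ge2$.
\end{lemma}

\begin{pf}
Suppose not, and let $j\ge2$ be maximal with $K^{(j)}\neq0$. By (\ref{eq:Lx}), $L(x_2-L)L^{-1}=q^{-2}(x_2-L)$. So the $q^{2j}$-component of the relation $[K,x_2]_q=1$ reads
\[
[K^{(j)},L]_q+[K^{(j+1)},x_2-L]_q=0 .
\]
The second term is zero, and the first is $\xi^{-1}(q-q^{2j-1})K^{(j)}L\neq0$. This is a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:structure}(iii)]
Suppose $\boxtimes_q$ is a bialgebra with coproduct $\Delta$. Since $\Delta(K)$ is a unit, Lemma \ref{lem:units} gives $\Delta(K)=c\,g\otimes h$ with $c\neq0$ and $g,h\in F$. The counit axioms force $g=h=K$. In the same way $\Delta(L)=c'L\otimes L$ with $c'\neq0$. Use $\Delta$ to form the tensor square of a module from Lemma \ref{lem:two}. On this module $L$ is diagonal and
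\[
K^{(2)}=c\,\nu_1^2u^2\,E_{12}\otimes E_{12}\neq0 .
\]
This contradicts Lemma \ref{lem:hess}.
\end{pf}

\section{The automorphisms of $\boxtimes_q$}

\begin{lemma}\label{lem:trace}
Let $g\in F$, and consider the module of Lemma \ref{lem:two} with $u=1$ and $v=t$. If the trace of $g$ on this module takes only finitely many values as $t$ varies, then $g$ is conjugate in $F$ to a power of $K$ or a power of $L$.
\end{lemma}

\begin{pf}
Otherwise $g$ is conjugate to $K^{a_1}L^{b_1}\cdots K^{a_l}L^{b_l}$, with $l\ge1$ and all exponents nonzero. By (\ref{eq:Mn}), the value of $(1-t)M(1)^a$ at $t=1$ is
\[
(q^a-q^{-a})\begin{pmatrix}1\\1\end{pmatrix}\begin{pmatrix}-1&1\end{pmatrix}.
\]
So the value of $(1-t)^l\,{\rm tr}(g)$ at $t=1$ is $\prod_{i=1}^l(q^{a_i}-q^{-a_i})(q^{-b_i}-q^{b_i})$, which is nonzero. Thus ${\rm tr}(g)$ is a nonconstant rational function of $t$, and takes infinitely many values.
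\end{pf}

\begin{lemma}\label{lem:rigid}
Let $\phi$ be an automorphism of $\boxtimes_q$ with $\phi(K)=K$ and $\phi(L)\in\{L,L^{-1}\}$. Then $\phi$ is the identity.
\end{lemma}

\begin{pf}
Fix an admissible pair and let $V$ be the module of Lemma \ref{lem:two}. On $V_{u,v}$ the element $L$ acts as $\kappa\otimes\kappa$, and by (\ref{eq:Mn}),
\[
K^{(-2)}=\nu_1\nu_2v^2\,E_{21}\otimes E_{21}\neq0 .
\]
If $\phi(L)=L^{-1}$, then twisting $V_{u,v}$ by $\phi$ gives a module with $K^{(2)}\neq0$, contrary to Lemma \ref{lem:hess}. So $\phi(L)=L$.

For $i\in\Z_4$ put $y=\phi(x_i)-x_i$. By (\ref{eq:Lx}) and (\ref{eq:Kx}),
\[
LyL^{-1}=q^{2\beta_{i+1}}y,\qquad KyK^{-1}=q^{-2\beta_i}y .
\]
Consider the action of $y$ on a geometric module. Taking determinants in the first equation shows that its kernel is nonzero. The kernel is invariant under $K$ and $L$, so it is the whole module by Lemma \ref{lem:IT}(ii). Hence $y=0$ by Theorem \ref{thm:main}(ii).
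\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:structure}(iv)]
Let $\phi$ be an automorphism. By Lemma \ref{lem:type}, the only homomorphisms $\boxtimes_q\to\K$ are $\varepsilon$ and $\varepsilon\sigma$. After composing $\phi$ with $\sigma$ if necessary, we have $\varepsilon\phi=\varepsilon$. By Lemma \ref{lem:units}, $F$ is the group of units on which $\varepsilon$ takes the value $1$. So $\phi$ restricts to an automorphism of $F$.

Twisting a module of Lemma \ref{lem:two} by $\phi$ gives an irreducible module of dimension $2$. By Lemma \ref{lem:type}, the traces of $\phi(K)$ and $\phi(L)$ on the modules of Lemma \ref{lem:two} therefore take finitely many values. By Lemma \ref{lem:trace}, each column of the matrix of $\phi$ on $F/[F,F]=\Z^2$ has at most one nonzero entry. This matrix is invertible over $\Z$, so it is a signed permutation matrix. Since $\rho$ acts on $\Z^2$ as a rotation of order $4$, we may compose $\phi$ with a power of $\rho$ to make the matrix ${\rm diag}(1,\pm1)$.

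By Nielsen's theorem \cite[Proposition I.4.5]{LS}, an automorphism of the free group of rank two that acts trivially on $\Z^2$ is inner. So after composing $\phi$ with conjugation by an element of $F$, we have $\phi(K)=K$ and $\phi(L)=L^{\pm1}$. Now $\phi$ is the identity by Lemma \ref{lem:rigid}.

Thus every automorphism is the product of a conjugation by an element of $F$, a power of $\rho$, and a power of $\sigma$. The last factor is determined by $\varepsilon\phi$, and the middle one by the action on $\Z^2$. The element of $F$ is then unique because $F$ has trivial center. The automorphism $\sigma$ commutes with $\rho$ and with the conjugations. So the automorphism group is $(F\rtimes\langle\rho\rangle)\times\langle\sigma\rangle$, and $\langle\sigma\rangle\cong\{\pm1\}$. Finally, eliminating $L=\rho K\rho^{-1}$ gives
\[
F\rtimes\langle\rho\rangle=\langle K,\rho\mid\rho^4=1,\ (\rho^2K)^2=1\rangle\cong\Z_2*\Z_4 ,
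\]
which completes the proof.
\end{pf}

\begin{thebibliography}{99}

\bibitem{Dam} I. Damiani, A basis of type Poincar\'e--Birkhoff--Witt for the quantum algebra of $\widehat{\mathfrak{sl}}(2)$, {\it J. Algebra} 161 (1993), 291--310.

\bibitem{FN} D. Funk-Neubauer, Tridiagonal pairs and the $q$-tetrahedron algebra, {\it Linear Algebra Appl.} 431 (2009), 903--925; arXiv:0806.0901.

\bibitem{HT} B. Hartwig and P. Terwilliger, The tetrahedron algebra, the Onsager algebra, and the $\mathfrak{sl}_2$ loop algebra, {\it J. Algebra} 308 (2007), 840--863.

\bibitem{INT} T. Ito, K. Nomura and P. Terwilliger, A classification of sharp tridiagonal pairs, {\it Linear Algebra Appl.} 435 (2011), 1857--1884.

\bibitem{IRT} T. Ito, H. Rosengren and P. Terwilliger, Evaluation modules for the $q$-tetrahedron algebra, {\it Linear Algebra Appl.} 451 (2014), 107--168.

\bibitem{ITT} T. Ito, K. Tanabe and P. Terwilliger, Some algebra related to $P$- and $Q$-polynomial association schemes, in {\it Codes and Association Schemes}, Amer. Math. Soc., 2001, 167--192.

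\bibitem{qtet} T. Ito and P. Terwilliger, The $q$-tetrahedron algebra and its finite dimensional irreducible modules, {\it Comm. Algebra} 35 (2007), 3415--3439; arXiv:math/0602199.

\bibitem{qinv} T. Ito and P. Terwilliger, $q$-Inverting pairs of linear transformations and the $q$-tetrahedron algebra, {\it Linear Algebra Appl.} 426 (2007), 516--532; arXiv:math/0606237.

\bibitem{ITaug} T. Ito and P. Terwilliger, The augmented tridiagonal algebra, {\it Kyushu J. Math.} 64 (2010), 81--144.

\bibitem{Jan} J. C. Jantzen, {\it Lectures on Quantum Groups}, Amer. Math. Soc., 1996.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, {\it Combinatorial Group Theory}, Springer, 1977.

\bibitem{Mag} W. Magnus, Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring, {\it Math. Ann.} 111 (1935), 259--280.

\bibitem{ML} L. Makar-Limanov, The skew field of fractions of the Weyl algebra contains a free noncommutative subalgebra, {\it Comm. Algebra} 11 (1983), 2003--2006.

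\bibitem{Miki} K. Miki, Finite dimensional modules for the $q$-tetrahedron algebra, {\it Osaka J. Math.} 47 (2010), 559--589.

\bibitem{Mol} A. Molev, {\it Yangians and Classical Lie Algebras}, Amer. Math. Soc., 2007.

\bibitem{Ros} M. Rosso, Quantum groups and quantum shuffles, {\it Invent. Math.} 133 (1998), 399--416.

\bibitem{Tersq} P. Terwilliger, The $q$-Onsager algebra and the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$, {\it Linear Algebra Appl.} 521 (2017), 19--56; arXiv:1506.08666.

\bibitem{TerCat} P. Terwilliger, Using Catalan words and a $q$-shuffle algebra to describe a PBW basis for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$, {\it J. Algebra} 525 (2019), 359--373.

\bibitem{TerRacah} P. Terwilliger, Tridiagonal pairs of $q$-Racah type and the $q$-tetrahedron algebra, {\it J. Pure Appl. Algebra} 225 (2021); arXiv:2006.02511.

\end{thebibliography}

\end{document}
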